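\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tu}{\widetilde u}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\Um}{U_{\mathrm{multi}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}

\title{Sharp Decay Rates toward the Rarefaction Wave and the Viscous Contact Wave for the Jin--Xin Relaxation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the leading term of the error when a large solution of the one-dimensional Jin--Xin system approaches a rarefaction wave, or a rarefaction wave joined to a viscous contact wave. For a strictly convex flux, the $L^\infty$ error is asymptotic to an explicit multiple of $t^{-1/2}$. For a partially linearly degenerate flux, it is asymptotic to an explicit multiple of $t^{-1/2}\ln^2t$, because the rarefaction wave displaces the contact wave by a distance of order $\ln^2t$. These results replace the upper bounds $t^{-1/2+\delta}$ and $t^{-1/3+\delta}$ of He, Huang, Wang and Xu. The other $L^p$ norms and the three-wave pattern are also treated. The main tool is an $L^1$--$L^\infty$ estimate around an arbitrary monotone solution, valid for every convex sub-characteristic flux. The initial perturbation need only be bounded and integrable.
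\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

We study the Cauchy problem for the relaxation system of Jin and Xin \cite{JX},
\begin{equation}\label{JX}
\begin{cases}u_t+v_x=0,\\ v_t+u_x=f(u)-v,\end{cases}
\qquad (u,v)(0,\cdot)=(u_0,v_0)\in L^\infty(\R),
\end{equation}
for data that connect two equilibria $(u_\pm,f(u_\pm))$ with $u_-<u_+$. Throughout, the flux is convex and sub-characteristic:
\begin{equation}\label{H}
f\in C^1(\R)\text{ is convex},\qquad k:=\sup|f'|<1 .
\end{equation}
It is enough to assume this on a bounded state interval; see Remark \ref{state}. The component $u$ solves the damped wave equation
\begin{equation}\label{N}
\cN[u]:=u_{tt}+u_t+f(u)_x-u_{xx}=0 .
\end{equation}

The large-time behavior is governed by the Riemann problem for $u_t+f(u)_x=0$ with data $u_0^R(x)=u_\pm$ for $\pm x>0$. We consider two cases. In the \emph{strictly convex} case,
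\begin{equation}\label{convex}
f\in C^4\text{ and }f''>0\text{ in a neighborhood of }[u_-,u_+].
\end{equation}
The Riemann solution is then the rarefaction wave
\[
u^r=u^r(x/t;u_-,u_+)=\begin{cases}u_-,&x\le f'(u_-)t,\\ (f')^{-1}(x/t),&f'(u_-)t<x<f'(u_+)t,\\ u_+,&x\ge f'(u_+)t.\end{cases}
\]
In the \emph{partially linearly degenerate} case, there are states $u_-\le a<b\le u_+$ such that
\begin{equation}\label{degenerate}
\begin{cases}
f'=\bar\lambda&\text{on }[a,b],\\
f\in C^3,\ f''>0&\text{on }[u_-,a]\text{ if }u_-<a,\text{ and on }[b,u_+]\text{ if }b<u_+,
\end{cases}
\end{equation}
with one-sided derivatives at the endpoints. Put $\mu=1-\bar\lambda^2$ and $G(t,y)=(4\pi\mu t)^{-1/2}e^{-y^2/(4\mu t)}$. The viscous contact wave and the composite wave are
\begin{equation}\label{multi}
\begin{aligned}
U(t,x)&=a+(b-a)\int_{-\infty}^{x-\bar\lambda t}G(t,y)\,dy,\\
\Um&=U+\bigl(u^r(x/t;u_-,a)-a\bigr)+\bigl(u^r(x/t;b,u_+)-b\bigr).
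\end{aligned}
\end{equation}

For the scalar viscous conservation law, convergence to the rarefaction wave goes back to Il'in and Oleinik \cite{IO}. Rates were obtained by Harabetian \cite{Har}, Hattori and Nishihara \cite{HN}, and Kawashima, Nishibata and Nishikawa \cite{KNN}; see \cite{HHLX} for weak waves of systems. For the Burgers equation, Wang \cite{Wang} showed that the logarithmic $L^1$ error is optimal and comes from the edges of the fan. Matsumura and Yoshida \cite{MY} proved the stability of the composite wave. For perturbations in $L^1\cap H^1$, Yoshida \cite{Yos} bounded the distance to it by $t^{-1/2+\delta}$ in $L^\infty$ and by $t^\delta$ in $L^1$. Shifts of order $\ln t$ are known for traveling waves of Burgers type equations; see Henkin and Shananin \cite{HS}.

For relaxation systems, the stability of rarefaction waves was studied by T.-P. Liu \cite{TPL} and, for large data, by Zhao \cite{Zhao}. H. Liu \cite{HL} proved decay toward relaxation rarefaction profiles. Decay near a constant state was treated by Liu and Natalini \cite{LN} and by Ueda and Kawashima \cite{UK}. The stability of the composite wave with $\mu=1-\bar\lambda^2$ is due to He, Huang and Wang \cite{HHW}. The closest work, and the source of the best rates for \eqref{JX} known to us, is that of He, Huang, Wang and Xu \cite{HHWX}. For integrable perturbations with $H^2$ regularity and every $\delta>0$, they proved $\|u-u^r\|_{L^\infty}\le Ct^{-1/2+\delta}$ in the strictly convex case. In the two-wave case $u_-=a<b<u_+$, they proved
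\[
\|u-\Um\|_{L^\infty}\le Ct^{-1/3+\delta},\qquad \|u-\Um\|_{L^1}\le Ct^{\delta}.
\]

In this paper we replace these upper bounds by asymptotic equalities, and we remove the regularity assumption on the data. For a strictly convex flux and bounded integrable perturbations of the Riemann data, Theorem \ref{main1} gives
\[
\lim_{t\to\infty}\sqrt t\,\|u-u^r\|_{L^\infty}=\max_\pm\frac{2\sqrt{1-f'(u_\pm)^2}}{\sqrt\pi\,f''(u_\pm)} .
\]
It also covers, with another explicit constant, the data with $1/|x|$ tails used in \cite{HHWX}. In the two-wave case, Theorem \ref{main2} gives
\begin{equation}\label{twowave}
\lim_{t\to\infty}\frac{\sqrt t}{\ln^2t}\,\|u-\Um\|_{L^\infty}=\frac{\sqrt\mu}{16\sqrt\pi\,f''(b+)},\qquad
\lim_{t\to\infty}\frac{\|u-\Um\|_{L^1}}{\ln^2t}=\frac{\mu}{4f''(b+)} .
\end{equation}
These limits depend neither on the perturbation nor on the wave strengths. In particular, the rate $t^{-1/2}$ fails for every such solution. We do not know of an earlier result of this kind, even for the viscous equation.

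The proofs rest on four points. First, convexity allows every monotone solution to be raised by a constant to a supersolution. With these supersolutions as levels, we adapt the arguments of Nash \cite{Nash} and De Giorgi \cite{DG} and obtain the $L^1$--$L^\infty$ estimate of Theorem \ref{decay}. No derivative of the perturbation is estimated, so a jump of $f''$ causes no loss. Second, this estimate reduces both problems to finding a monotone function $\tu$ for which $\cN[\tu]$ is small in $L^1$. Third, in the strictly convex case we make this residual integrable in time by inserting Burgers layers at the edges of the fan, and we show that the perturbation leaves no trace at order $t^{-1/2}$. Finally, in the degenerate case we join the contact wave to a non-centered fan through a sonic layer. The mass flux through this layer is of order $t^{-1}\ln t$, and its time integral produces the factor $\ln^2t$.

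We write $\|\cdot\|_p$ for the $L^p(\R)$ norm, $[r]^+=\max(r,0)$, $\nabla=(\partial_t,\partial_x)$, and
\[
\|\cdot\|_*=\|\cdot\|_1+\|\cdot\|_\infty,\qquad \gamma_p=\tfrac12\bigl(1-\tfrac1p\bigr),\qquad L=\ln t .
\]
The notation $F_1\asymp F_2$ means $C^{-1}F_2\le F_1\le CF_2$. The norm of a pair is the sum of the norms of its components. Inequalities and positive parts of pairs are taken componentwise.

\section{Preliminaries}

Only \eqref{H} is assumed in this section. Put
\[
z_\pm=\frac{u\pm v}2,\qquad M_\pm(u)=\frac{u\pm f(u)}2,\qquad D_\pm=\partial_t\pm\partial_x,\qquad \nu=\frac{1-k}2,
\]
and write $Z=(z_+,z_-)$, $M=(M_+,M_-)$. Then $\nu\le M_\pm'\le1$, and \eqref{JX} becomes
\begin{equation}\label{kin}
D_\pm z_\pm=M_\pm(z_++z_-)-z_\pm .
\end{equation}
Each constant pair $M(c)$ is a solution. We call $Z$ \emph{monotone} if both components are nondecreasing in $x$. The reflection
\begin{equation}\label{reflect}
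z_\pm(t,x)\mapsto-z_\mp(t,-x),\qquad f(u)\mapsto f(-u)
\end{equation}
preserves \eqref{H}, \eqref{kin} and monotonicity, and it reverses the order between solutions.

\begin{lemma}[Global existence and comparison \cite{Nat}]\label{semigroup}
For $Z\in L^\infty$, system \eqref{kin} has a unique weak solution $S_tZ$ that is bounded on finite time intervals. It is Lipschitz on such intervals if $Z$ is Lipschitz. The semigroup $S_t$ commutes with translations, has propagation speed at most one, and satisfies
\begin{equation}\label{contraction}
\|[S_tZ-S_t\bar Z]^+\|_1\le\|[Z-\bar Z]^+\|_1 .
\end{equation}
In particular, it is an $L^1$ contraction and preserves order and monotonicity.
\end{lemma}

\begin{proof}
The source in \eqref{kin} is globally Lipschitz, so Picard iteration along characteristics gives everything except \eqref{contraction}. The difference $W=(w_+,w_-)=S_tZ-S_t\bar Z$ solves
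\begin{equation}\label{diff}
D_\pm w_\pm=\pm\Sigma,\qquad \Sigma=r_+w_--r_-w_+,\qquad r_\pm=\int_0^1M_\pm'\bigl(\bar u+s(u-\bar u)\bigr)ds\in[\nu,1].
\end{equation}
Hence $D_+[w_+]^++D_-[w_-]^+=(\one_{w_+>0}-\one_{w_->0})\Sigma\le0$. Integration over backward cones gives \eqref{contraction}.
\end{proof}

\begin{remark}\label{state}
Let $N_0=\max(\|u_0\|_\infty,\|v_0\|_\infty)$. As in \cite[Lemma 2.2]{HHWX}, it suffices to assume \eqref{H} on $[-2N_0,2N_0]$ and to continue $f$ by its tangent lines. Indeed, comparison with the solutions issued from $\pm(N_0,N_0)$ gives $|u|\le2N_0$.
\end{remark}

\begin{lemma}[Damping of concentrations]\label{smoothing}
Let $W(t)=S_tZ-S_t\bar Z$ and $h\ge0$. If $\|[\,|w_\pm(s)|-h]^+\|_1\le m$ for $0\le s\le t$, then
\[
\|W(t)\|_\infty\le C\bigl(e^{-\nu t/2}\|W(0)\|_\infty+h+m\bigr),\qquad C=C(k).
\]
\end{lemma}

\begin{proof}
By \eqref{diff}, $|w_\pm(t,x)|\le e^{-\nu t}\|W(0)\|_\infty+\int_0^te^{-\nu s}|w_\mp(t-s,x\mp s)|\,ds$. Substituting one of these inequalities into the other yields
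\[
|w_\pm(t,x)|\le(1+t)e^{-\nu t}\|W(0)\|_\infty+\frac12\int_0^te^{-\nu s}\int_{x-s}^{x+s}|w_\pm(t-s,y)|\,dy\,ds .
\]
The inner integral is at most $2sh+m$.
\end{proof}

The next estimate is our main tool. Parabolic counterparts can be found in \cite{EZ,KNN}.

\begin{theorem}[Decay around a monotone solution]\label{decay}
Let $Z,\bar Z\in L^\infty$, and suppose that one of them is monotone. There is a constant $C_*$, depending only on $k$, such that
\begin{equation}\label{onesided}
\|[S_tZ-S_t\bar Z]^+\|_\infty\le C_*(1+t)^{-1/2}\|[Z-\bar Z]^+\|_1+C_*e^{-\nu t/4}\|[Z-\bar Z]^+\|_\infty .
\end{equation}
Consequently, for $1\le p\le\infty$,
\begin{equation}\label{Lp}
\|S_tZ-S_t\bar Z\|_p\le C(1+t)^{-\gamma_p}\|Z-\bar Z\|_* .
\end{equation}
\end{theorem}

\begin{proof}
Estimate \eqref{Lp} follows from \eqref{contraction} and \eqref{onesided} by interpolation. To prove \eqref{onesided}, we may assume by \eqref{reflect} that $\bar Z$ is monotone. Replacing $Z$ by $\max(Z,\bar Z)$, we may assume that $W=S_tZ-S_t\bar Z$ is nonnegative and integrable. By mollification and $L^1$ contraction, we may also take the data to be Lipschitz. All constants in this proof depend only on $k$.

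\emph{Step 1: level sets.} For $c\ge0$, set $\Delta_\pm(c)=M_\pm(\bar u+c)-M_\pm(\bar u)$, so that $\Delta_+(c)+\Delta_-(c)=c$. Since $\bar u_t=-\bar v_x$, we have $D_\pm\bar u=\pm2\partial_x\bar z_\mp$. Convexity and monotonicity therefore give
\begin{equation}\label{super}
D_\pm\Delta_\pm(c)=\bigl(f'(\bar u+c)-f'(\bar u)\bigr)\partial_x\bar z_\mp\ge0 .
\end{equation}
Define $\alpha_\pm(t,x)\ge0$ by $w_\pm=\Delta_\pm(\alpha_\pm)$, and let $w=w_++w_-$. Then $\Sigma=\Delta_+(w)-\Delta_+(\alpha_+)$ and $w-\alpha_+=\Delta_-(\alpha_-)-\Delta_-(\alpha_+)$. Together with \eqref{diff} and \eqref{super}, this shows that
\begin{equation}\label{alpha}
\Sigma=\omega(\alpha_--\alpha_+)\quad\text{with }\nu^2\le\omega\le1,\qquad D_\pm\alpha_\pm\le\nu^{-1}|\Sigma| .
\end{equation}
Put $\beta_\pm=[\alpha_\pm-c]^+$ and
\[
m(c,t)=\sum_\pm\int_\R[w_\pm-\Delta_\pm(c)]^+dx\asymp\sum_\pm\|\beta_\pm\|_1,\qquad
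E(c,t)=\int_c^\infty m(c',t)\,dc'\asymp\sum_\pm\|\beta_\pm\|_2^2 .
\]
By \eqref{super} and \eqref{alpha}, $\partial_tm\le\int(\one_{\alpha_+>c}-\one_{\alpha_->c})\Sigma\,dx\le0$. Integration over the levels gives
\begin{equation}\label{dissip}
\partial_tE\le-\int_\R q\,dx,\qquad q=|\beta_+-\beta_-|\,|\Sigma| .
\end{equation}
Let $K=\nu^{-1}\|W(0)\|_\infty$. Then $m(K,t)=0$ for all $t$. Since $m$ is nonincreasing in $c$,
\begin{equation}\label{levels}
h\,m(c+h,t)\le E(c,t)\le K\,m(c,t)\qquad(h>0).
\end{equation}

\emph{Step 2: a Nash inequality over a time interval.} We claim that, for $\tau\ge1$,
\begin{equation}\label{nash}
E(c,t)\le C_0\tau^{-1}m(c,t)^2+C_0\tau\,\delta E,\qquad \delta E:=E(c,t)-E(c,t+\tau).
\end{equation}
We may take $t=0$. Let $Q=(\beta_++\beta_-)|\Sigma|$. By \eqref{alpha},
\begin{equation}\label{Q}
D_\pm\beta_\pm^2\le CQ,\qquad|\beta_+^2-\beta_-^2|\le CQ .
\end{equation}
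Moreover $Q=q+2\min(\beta_+,\beta_-)|\Sigma|$. Where the minimum is positive, $|\Sigma|\le|\beta_+-\beta_-|$ and so $|\Sigma|\le\sqrt q$. Thus \eqref{dissip} and the Cauchy--Schwarz inequality give
\[
I:=\int_0^\tau\!\!\int_\R Q\,dx\,dt\le\delta E+C\sqrt{\tau E(c,0)\,\delta E}.
\]
Starting at $(\tau,x)$, follow the $D_+$ characteristic back to time $0$. Alternatively, switch to the $D_-$ characteristic at a time $s\in(0,\tau)$. By \eqref{Q}, these two paths give
\[
\beta_+^2(\tau,x)\le\beta_+^2(0,x-\tau)+e(s,x),\qquad
\beta_+^2(\tau,x)\le\beta_-^2(0,x-\tau+2s)+e(s,x),
\]
where $e\ge0$ and $\int e(s,x)\,dx\le CI+C\int Q(s,x)\,dx$. Hence
\[
\beta_+^2(\tau,x)\le\beta_+(0,x-\tau)\,\beta_-(0,x-\tau+2s)+e(s,x).
\]
Integrate in $x$, average in $s$, and treat $\beta_-$ in the same way. The result is
\[
E(c,\tau)\le C\tau^{-1}m(c,0)^2+CI .
\]
Adding $\delta E$ and applying Young's inequality proves \eqref{nash}.

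\emph{Step 3: decay of $E$.} Fix $c,t_0$, write $m=m(c,t_0)$, and take $C_0$ to be an integer. For $t\ge t_0$, \eqref{nash} gives $E(c,t+\tau)\le(1-\frac1{C_0\tau})E(c,t)+m^2\tau^{-2}$. Iterating $3C_0\tau$ times with $\tau=2^j$, we obtain
\[
E(c,t+3C_04^j)\le\tfrac1{16}E(c,t)+C_02^{-j}m^2 .
\]
Applying this for $j=0,\dots,n-1$ gives $E(c,t_0+C_04^n)\le16^{-n}E(c,t_0)+C2^{-n}m^2$. By the monotonicity of $E$ in time and \eqref{levels},
\begin{equation}\label{recur}
m(c+h,t_0+s)\le\frac{C_1}h\Bigl(\frac{m(c,t_0)}{\sqrt s}+\frac K{s^2}\Bigr)m(c,t_0),\qquad s\ge1 .
\end{equation}

\emph{Step 4: iteration over the levels.} Let $t\ge1$ and $A=\|W(0)\|_1+K$. Let $n$ be the least integer with $4^n>\sqrt t$. Starting from $c_0=t_0=0$, put
\[
c_{j+1}=c_j+8C_1A2^{-j}t^{-1/2},\qquad t_{j+1}=t_j+4^{-j}t\qquad(0\le j<n).
\]
Suppose that $m(c_j,t_j)\le4^{-j}A$. Since $4^{-j}t\ge\sqrt t$, both terms in the parentheses in \eqref{recur} are at most $A2^{-j}t^{-1/2}$. Thus $m(c_{j+1},t_{j+1})\le4^{-j-1}A$. By induction,
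\[
m(c_n,s)\le At^{-1/2}\quad(s\ge2t),\qquad c_n\le CAt^{-1/2}.
\]
Since $\Delta_\pm(c_n)\le c_n$ and $w_\pm\le K$, Lemma \ref{smoothing} on $[2t,3t]$ gives $\|W(3t)\|_\infty\le CAt^{-1/2}$. Hence $\|W(t)\|_\infty\le C(1+t)^{-1/2}\|W(0)\|_*$ for all $t\ge0$.

Finally, apply this bound with initial time $t/2$. Lemma \ref{smoothing} with $h=0$ gives $\|W(t/2)\|_*\le C\|W(0)\|_1+Ce^{-\nu t/4}\|W(0)\|_\infty$, and \eqref{onesided} follows.
\end{proof}

We now pass to approximate solutions. Let $T\ge3$, and let $\rho(t)$ be a power of $t$ times a power of $\ln t$. Consider a bounded continuous function $\tu$ on $[T,\infty)\times\R$ that is piecewise $C^2$, with kinks on finitely many smooth curves $x=x_i(t)$. At a kink, $\cN[\tu](t)$ has a point mass equal to $(x_i')^2-1$ times the jump of $\tu_x$. We include the absolute values of these masses in $\|\cN[\tu](t)\|_1$. We call $\tu$ an \emph{approximate wave with residual $\rho$} if it is nondecreasing in $x$, has limits $u_\pm$ at $\pm\infty$, and
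\begin{equation}\label{appwave}
\|\nabla\tu(t)\|_1+\sqrt t\,\|\nabla\tu(t)\|_\infty\le C,\qquad\|\cN[\tu](t)\|_1\le C\rho(t).
\end{equation}
The corresponding perturbation is $(\phi,\psi)=(u-\tu,\,v-f(\tu))$.

\begin{lemma}[Error estimate]\label{error}
Let $\tu$ be an approximate wave with residual $\rho$. There are monotone pairs $\tZ(t)$, with limits $M(u_\pm)$ and $\tZ(T)=M(\tu(T))$, such that for $1\le p\le\infty$,
\begin{align}
\|\tZ(t)-M(\tu(t))\|_p&\le C\int_T^te^{s-t}\|\nabla\tu(s)\|_p\,ds,\label{lift}\\
\|\tZ(t)-S_{t-s}\tZ(s)\|_p&\le Ct^{-\gamma_p}\int_s^t\rho\qquad(s\ge T,\ t\ge2s).\label{duhamel}
\end{align}
If $u_0-\tu(T)$ and $v_0-f(\tu(T))$ belong to $L^1\cap L^\infty$, then
\begin{equation}\label{final}
\|(\phi,\psi)(t)\|_p\le Ct^{-\gamma_p}\Bigl(1+\int_T^t\rho\Bigr)\qquad(t\ge2T).
\end{equation}
\end{lemma}

\begin{proof}
Solve the linear equations $(1+D_\pm)\widetilde z_\pm=M_\pm(\tu)$ with $\tZ(T)=M(\tu(T))$. Each $\widetilde z_\pm$ is an average of translates of $M_\pm(\tu)$. Hence $\tZ$ is monotone and has the stated limits. The identity $(1+D_\pm)(\widetilde z_\pm-M_\pm(\tu))=-D_\pm M_\pm(\tu)$ gives \eqref{lift}.

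Let $e=\tu-\widetilde z_+-\widetilde z_-$. Since $(1+D_-)M_+(\tu)+(1+D_+)M_-(\tu)=\tu+\tu_t-f(\tu)_x$, we have
\[
(1+D_+)(1+D_-)e=\cN[\tu],\qquad e(T)=0,\qquad e_t(T)=(\tu_t+f(\tu)_x)(T)\in L^1 .
\]
The fundamental solution of this operator is $\frac12\exp(-t)\one_{|x|<t}$. Its $\|\cdot\|_*$ norm decays exponentially, so $\|e(t)\|_*\le C\rho(t)$. The pair $\tZ$ solves \eqref{kin} up to the errors $M_\pm(\tu)-M_\pm(\tu-e)$, which are bounded by $|e|$.

We now use the usual telescoping argument for semigroups (cf.\ \cite{Bre}). Partition $[s,t]$ by points $s_j$ with gaps at most one. Gronwall's inequality gives
\[
\|\tZ(s_{j+1})-S_{s_{j+1}-s_j}\tZ(s_j)\|_*\le C\int_{s_j}^{s_{j+1}}\rho .
\]
Apply $S_{t-s_{j+1}}$ to these two monotone pairs, use \eqref{Lp}, and sum over $j$. The left side of \eqref{duhamel} is then at most $C\int_s^t(1+t-\tau)^{-\gamma_p}\rho(\tau)\,d\tau$. This proves \eqref{duhamel}, because $\gamma_p\le\frac12$ and $\rho\asymp\rho(t)$ on $[t/2,t]$.

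By \eqref{appwave}--\eqref{duhamel} with $p=1$, $s=T$ and $t=2T$, we have $S_T\tZ(T)-\tZ(T)\in L^1$. If $Z_0$ corresponds to $(u_0,v_0)$, it follows that $S_TZ_0-\tZ(T)\in L^1\cap L^\infty$. Now \eqref{Lp}, \eqref{lift} and \eqref{duhamel} give \eqref{final}.
\end{proof}

\section{The strictly convex case}

In this section we prove Theorem \ref{main1}. We assume \eqref{H} and \eqref{convex}, and write
\[
\lambda_\pm=f'(u_\pm),\quad\mu_\pm=1-\lambda_\pm^2,\quad\kappa_\pm=f''(u_\pm),\quad\Lambda=(f')^{-1},\quad A(\xi)=(1-\xi^2)\Lambda'(\xi).
\]

\subsection{The smooth rarefaction wave with corner layers}

The edges of the fan are described by the classical self-similar Hopf--Cole solutions of the Burgers equation. For $J\ge0$, let
\[
\vartheta(\eta)=\int_0^\infty r^Je^{-(r+\eta)^2/4}\,dr,\qquad B=B_J=-2\vartheta'/\vartheta .
\]

\begin{lemma}[Properties of the corner profile]\label{corner}
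(1) We have $B'=\frac12B(B-\eta)-J$, $B>[\eta]^+$, $0<B'<1$, and $B(0)=2\Gamma(1+\frac J2)/\Gamma(\frac{1+J}2)$.

(2) As $\eta\to+\infty$, $B=\eta+2(1+J)\eta^{-1}+O(\eta^{-3})$. If $J>0$, then $B=2J|\eta|^{-1}+O(|\eta|^{-3})$ as $\eta\to-\infty$. Both expansions may be differentiated. If $J=0$, then $B^{(j)}\sim\pi^{-1/2}|\eta/2|^je^{-\eta^2/4}$ as $\eta\to-\infty$, for every $j\ge0$.
\end{lemma}

\begin{proof}
Up to a constant factor, $t^{J/2}\vartheta(y/\sqrt t)$ solves the heat equation with data $|y|^J\one_{y<0}$. Hence $\vartheta'<0$ and $2\vartheta''+\eta\vartheta'=J\vartheta$. This gives $B>0$ and the equation for $B$.

Normalize the integrand of $\vartheta$ to a probability density in $r$. Its mean is $B-\eta$ and its variance is $2(1-B')$. This gives $B>\eta$, $B'<1$ and the value of $B(0)$. Next,
\begin{equation}\label{B2}
B''=(B-\eta/2)B'-B/2 .
\end{equation}
Thus $B''<0$ at every zero of $B'$. If $B'\le0$ at some point, then $B$ decreases from that point on, which contradicts $B>\eta$.

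Part (2) follows from Watson's lemma as $\eta\to+\infty$ and from Laplace's method as $\eta\to-\infty$, applied to $\vartheta$ and its derivatives. For $J=0$, use $B=2e^{-\eta^2/4}/\vartheta$ and $\vartheta(-\infty)=2\sqrt\pi$.
\end{proof}

Put $P(\zeta)=\zeta-B^{-1}(\zeta)$ for $\zeta>0$. By Lemma \ref{corner}, $P$ is decreasing, $P(0+)=\infty$, and
\begin{equation}\label{P}
0<P(\zeta)\le\frac{2(1+J)}\zeta,\qquad P(\zeta)=\frac{2(1+J)}\zeta+O(\zeta^{-3})\quad(\zeta\to\infty).
\end{equation}
This expansion may also be differentiated.

Fix $J_\pm\ge0$, and let $B_\pm$, $P_\pm$ be the corresponding functions. The function $\chi=-A'/\Lambda'$ is $C^1$ near $[\lambda_-,\lambda_+]$. Let $Q(t,\xi)$ be $\ln t$ times the mollification of $\chi$ at scale $t^{-1/2}$. The first derivatives of the mollified function with respect to $\xi$ and the scale are $O(1)$, and the second derivatives are $O(\sqrt t)$. Therefore
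\begin{equation}\label{Qbounds}
\begin{gathered}
|Q|+|Q_\xi|\le CL,\qquad|Q_{\xi\xi}|\le CL\sqrt t,\qquad|Q_t-\chi/t|\le CLt^{-3/2},\\
|Q_{t\xi}|\le CL/t,\qquad|Q_{tt}|\le Ct^{-2}.
\end{gathered}
\end{equation}
For $\lambda_-<\xi<\lambda_+$, define
\[
\cX(t,\xi)=\xi t-E_-+E_++Q,\qquad E_\pm=\sqrt{\mu_\pm t}\;P_\pm\bigl(|\xi-\lambda_\pm|\sqrt{t/\mu_\pm}\bigr).
\]
Then $\cX_\xi\ge t-CL$. For $t\ge T$, with $T$ large, $\cX(t,\cdot)$ is an increasing diffeomorphism onto $\R$. We define the smooth rarefaction wave by
\begin{equation}\label{tu1}
\tu(t,\cX(t,\xi))=\Lambda(\xi).
\end{equation}

The leading corrections to $u^r$ will be
\[
\Phi_\pm=\frac1{\kappa_\pm}\sqrt{\frac{\mu_\pm}t}\,\bigl(B_\pm(\eta_\pm)-[\eta_\pm]^+\bigr),\qquad\eta_\pm=\mp\frac{x-\lambda_\pm t}{\sqrt{\mu_\pm t}} .
\]
The parameters $J_\pm$ describe the tails of the data through the function
\[
u^*(x)=u_\pm-\frac{2\mu_\pm J_\pm}{\kappa_\pm x}\quad(\pm x>1),\qquad u^*=u_0^R\quad(|x|\le1).
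\]
We can now state the first main result.

\begin{theorem}[Strictly convex case]\label{main1}
Assume \eqref{H} and \eqref{convex}. Suppose that $u_0-u^*$ and $v_0-f(u^*)$ belong to $L^1\cap L^\infty$, for some $J_\pm\ge0$. Then the solution of \eqref{JX} has the following properties as $t\to\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item ($L^1$ growth). We have $\|v-f(u)\|_1=O(1)$. If $J_\pm=0$, then
\[
\|u-u^r\|_1=\Bigl(A(\lambda_-)+A(\lambda_+)+\int_{\lambda_-}^{\lambda_+}|A'|\,d\xi\Bigr)\ln t+O(\ln\ln t).
\]
\item ($L^p$ profile). For $1<p\le\infty$,
\[
\|u-u^r-\Phi_-+\Phi_+\|_p+\|v-f(u)\|_p=o(t^{-\gamma_p}).
\]
In particular, $\|(u-u^r,v-f(u^r))\|_p\asymp t^{-\gamma_p}$.
\item ($L^\infty$ decay).
\[
\lim_{t\to\infty}\sqrt t\,\|u-u^r\|_\infty=\max_\pm\frac{2\sqrt{\mu_\pm}}{\kappa_\pm}\,\frac{\Gamma(1+J_\pm/2)}{\Gamma((1+J_\pm)/2)} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
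The choice $J_\pm=0$ gives the integrable perturbations of the Riemann data. The data in \cite[Theorem 3.3]{HHWX} are integrable perturbations of an arctangent profile $U_0^r$ with $f'(U_0^r)=\lambda_\pm-2/(\pi x)+O(|x|^{-3})$. They correspond to $J_\pm=1/(\pi\mu_\pm)$. Unlike \cite{HHWX}, we do not estimate derivatives of the solution, which need not exist under our assumptions.
\end{remark}

\subsection{The $L^1$ estimate of $(\phi,\psi)$}

\begin{lemma}\label{res1}
The function \eqref{tu1} is an approximate wave with residual $\rho=t^{-3/2}\ln t$. Moreover, $\|\nabla\tu\|_\infty\le C/t$, $\tu(T)-u^*\in L^1$, and
\begin{equation}\label{profile1}
\|\tu-u^r-\Phi_-+\Phi_+\|_p\le C_pLt^{-2\gamma_p}\qquad(1<p\le\infty).
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{tu1} we obtain $\tu_x=\Lambda'/\cX_\xi$, $\tu_t=-\cX_t\tu_x$ and $\tu_{tt}=-\cX_{tt}\tu_x+\partial_x(\cX_t^2\tu_x)$. Hence
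\begin{equation}\label{hodograph}
\|\cN[\tu]\|_1=\int_{\lambda_-}^{\lambda_+}\Bigl|\Lambda'\,(\cX_{tt}+\cX_t-\xi)+\Bigl(\frac{\Lambda'\,(1-\cX_t^2)}{\cX_\xi}\Bigr)_\xi\Bigr|\,d\xi .
\end{equation}
By symmetry, it suffices to consider $\xi\le\lambda_0:=(\lambda_-+\lambda_+)/2$. In this proof, write $\mu,B,J$ for $\mu_-,B_-,J_-$, and define $\eta$ by $\xi-\lambda_-=\sqrt{\mu/t}\,B(\eta)$. Then
\[
\cX=\lambda_-t+Y+R,\qquad Y=\sqrt{\mu t}\,\eta,\qquad R=E_++Q .
\]
By \eqref{P}, $R$ satisfies \eqref{Qbounds} on this half of the interval. Put $\omega=B''/B'$ and $n=1/Y_\xi$. Differentiation and \eqref{B2} give
\begin{gather*}
n=\frac{B'}t,\qquad n_\xi=\frac\omega{\sqrt{\mu t}},\qquad nn_{\xi\xi}=\frac{\omega'}{\mu t},\\
Y_t=\xi-\lambda_--\mu n_\xi,\qquad Y_{tt}=\frac{\sqrt\mu}{2t^{3/2}}\Bigl(\omega-\frac{\omega'B}{B'}\Bigr).
\end{gather*}
Let $\Omega$ denote any quantity bounded by $C(1+\eta)^{-2}$ for $\eta\ge0$ and by $C(1+|\eta|)^N$ for $\eta<0$, where $N=0$ if $J>0$. This class is closed under products. By Lemma \ref{corner}, it contains $1-B'$, $\omega$, $B\omega$, $\omega'$ and $\omega'B/B'$, and
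\begin{equation}\label{Omega}
\int|\Omega|\,d\xi=\sqrt{\mu/t}\int|\Omega|B'\,d\eta\le Ct^{-1/2}.
\end{equation}
Call a term \emph{small} if it is bounded by $|\Omega|/t+CLt^{-3/2}$. By \eqref{Omega}, small terms have integral $O(\rho)$.

Put $\widetilde n=1/\cX_\xi=n/(1+nR_\xi)$ and $\sigma=\cX_t-\xi=-\mu n_\xi+R_t$. The expression inside the absolute value in \eqref{hodograph} equals
\begin{align*}
&(A-\mu\Lambda')n_\xi+A'(n-1/t)+(\Lambda'R_t+A'/t)+\Lambda'\cX_{tt}\\
&\qquad+\bigl(A(\widetilde n-n)\bigr)_\xi-\bigl(\Lambda'\,(2\xi\sigma+\sigma^2)\,\widetilde n\bigr)_\xi .
\end{align*}
The first four terms are small, because $|A-\mu\Lambda'|\le CB/\sqrt t$ and $\Lambda'\chi=-A'$. The fifth is small because
\[
\widetilde n-n=O(Lt^{-2}),\qquad\widetilde n_\xi=\frac{n_\xi-n^2R_{\xi\xi}}{(1+nR_\xi)^2}=n_\xi+O(Lt^{-3/2})(1+|\Omega|).
\]
The last is small because $\sigma=\Omega t^{-1/2}+O(1/t)$ and $\widetilde n\sigma_\xi=\Omega/t+O(Lt^{-2})$. This proves the residual bound.

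We also have $|\nabla\tu|\le C(1+|\sigma|)\widetilde n$. Since $\omega B'=B''$ is bounded, this gives $\|\nabla\tu\|_\infty\le C/t$, and \eqref{Omega} gives $\|\nabla\tu\|_1\le C$. Lemma \ref{corner}(2) shows that $\tu(T)-u^*=O(x^{-2})$ at infinity.

It remains to prove \eqref{profile1} on the half-line $x\le\cX(t,\lambda_0)=\lambda_0t+O(L)$. There $\eta=\eta_-+O(L/\sqrt t)$, and
\[
\tu=\Lambda\bigl(\lambda_-+\sqrt{\mu/t}\,B(\eta)\bigr),\qquad u^r=\Lambda\bigl(\lambda_-+\sqrt{\mu/t}\,[\eta_-]^+\bigr).
\]
Since $0<B'<1$ and $B=O(\sqrt t)$ in this region, replacing $\eta$ by $\eta_-$ changes $\tu$ by $O(L/t)$ in $L^\infty$ and by $O(L)$ in $L^1$. After this replacement, $\tu-u^r-\Phi_-$ is bounded by $Ct^{-1}B(\eta_-)(B(\eta_-)-[\eta_-]^+)$. This is $O(1/t)$ in $L^\infty$ and $O(1)$ in $L^1$. Finally, $\Phi_+\le C/|x-\lambda_+t|$ has $L^p$ norm $O(t^{-2\gamma_p})$ on the half-line. Interpolation gives \eqref{profile1}.
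\end{proof}

Since $\rho$ is integrable, Lemma \ref{error} shows that, under the assumptions of Theorem \ref{main1},
\begin{equation}\label{phi1}
\|(\phi,\psi)(t)\|_p\le Ct^{-\gamma_p}\qquad(1\le p\le\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}(i)]
The bound for $v-f(u)$ follows from $|v-f(u)|\le|\phi|+|\psi|$. Let $J_\pm=0$. Computing the area between the two graphs, we find
\[
\|\tu-u^r\|_1=\int_{\lambda_-}^{\lambda_+}\Lambda'\,|Q-E_-+E_+|\,d\xi .
\]
On $(\lambda_-,\lambda_0)$ we have $E_+=O(1)$ and $Q=\chi L+O(1)$. The function $P_-$ is integrable at $0$, so \eqref{P} gives $\int_{\lambda_-}^{\lambda_0}\Lambda'E_-\,d\xi=A(\lambda_-)L+O(1)$. Furthermore,
\[
0\le|Q|+E_--|Q-E_-|\le2\min(|Q|,E_-)\le C\min\bigl(L,(\xi-\lambda_-)^{-1}\bigr),
\]
and the right side has integral $O(\ln L)$. Add the other half of the interval, and use $\Lambda'|\chi|=|A'|$ and \eqref{phi1}.
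\end{proof}

\subsection{$L^p$ decay for $(\phi,\psi)$}

To identify the constants, we must improve \eqref{phi1}. The main step is to show that the mass lying above the level $u_+$ is eventually absorbed by the fan.

\begin{lemma}\label{littleo}
Under the assumptions of Theorem \ref{main1}, $\|(\phi,\psi)(t)\|_\infty=o(t^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\tZ$ be given by Lemma \ref{error}, and let $\mathcal D$ be the convex set of bounded pairs $Z_0$ with $Z_0-\tZ(T)\in L^1$. For $Z_0\in\mathcal D$, write $Z(t)=S_tZ_0$ and
\[
\fm=\fm(Z_0)=\lim_{t\to\infty}\|[Z(t)-M(u_+)]^+\|_1 .
\]
By \eqref{contraction}, this limit exists, is $1$-Lipschitz for the $L^1$ distance, and vanishes at $Z_0=\tZ(T)$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\limsup_{t\to\infty}\sqrt t\,\|[Z(t)-M(\tu(t))]^+\|_\infty\le C_*\fm .
\end{equation}
Fix $s\ge T$ and $l>0$. By \eqref{lift} and Lemma \ref{res1}, $\tZ(t,\cdot+l)=M(\tu(t))+O((1+l)/t)$ uniformly in $x$. Apply \eqref{onesided} to $Z(s)$ and $\tZ(s,\cdot+l)$, and use \eqref{duhamel}. The left side of \eqref{step1} is then at most
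\[
C_*\|[Z(s)-\tZ(s,\cdot+l)]^+\|_1+C\int_s^\infty\rho .
\]
Let $l\to\infty$, using dominated convergence, and then let $s\to\infty$.

\emph{Step 2.} We show that, for every $K>0$,
\begin{equation}\label{step2}
\limsup_{t\to\infty}\|[Z(t)-M(u_+)]^+\|_{L^1(x>\lambda_+t+K\sqrt t)}\le C_2K^{-2}\fm(1+\fm)^2,
\end{equation}
where $C_2$ is independent of $Z_0$ and $K$. Fix $s,l>0$, and put
\[
W_s=[Z(s)-M(u_+)]^+\one_{|x|<l},\qquad W(t)=S_{t-s}(M(u_+)+W_s)-M(u_+)\ge0 .
\]
Set $w=w_++w_-$ and $j=w_+-w_--\lambda_+w$. These functions have compact support, $|j|\le2w$, and $m=\int w\,dx=\|W_s\|_1$ is constant. In the variables $(t,y)$, with $y=x-\lambda_+t$, they solve
\[
w_t+j_y=0,\qquad j_t-2\lambda_+j_y+\mu_+w_y=g-j,
\]
where $g=f(u_++w)-f(u_+)-\lambda_+w=O(w^2)$. The functional
\[
I=\int\bigl((y^2+8)w+2yj\bigr)dy\ge\frac12\int y^2w\,dy
\]
therefore satisfies
\[
I'=2\mu_+m-4\lambda_+\int j\,dy+2\int yg\,dy\le10m+C\|w\|_\infty\sqrt{mI}.
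\]
By \eqref{onesided}, $\int_s^t\|w\|_\infty\le Cm\sqrt t+O(1)$. Integrating the inequality for $I'$ and applying Young's inequality to $\sup_{[s,t]}I$, we obtain $\limsup I/t\le Cm(1+m)^2$.

The mass of $W(t)$ in $\{y>K\sqrt t\}$ is at most $2I/(K^2t)$. By \eqref{contraction}, $\|[Z(t)-M(u_+)-W(t)]^+\|_1\to0$ as $l\to\infty$, uniformly in $t\ge s$. Letting $t$, $l$ and $s$ tend to infinity, in this order, proves \eqref{step2}.

\emph{Step 3.} Fix $K$ with $K^2\ge8C_2$. By \eqref{profile1} and the monotonicity of $\tu$, there is $c_K>0$ such that, for large $t$,
\[
M_\pm(\tu)\le M_\pm(u_+)-c_Kt^{-1/2}\qquad\text{for }x\le\lambda_+t+K\sqrt t .
\]
Suppose that $\fm<\delta_0:=\min(1,c_K/C_*)$. By \eqref{step1}, $Z(t)\le M(u_+)$ on this half-line for large $t$. Then \eqref{step2} gives $\fm\le\fm/2$, so $\fm=0$.

Thus the continuous function $\fm$ takes no value in $(0,\delta_0)$. It vanishes at one point of the convex set $\mathcal D$, so it vanishes identically. Hence the left side of \eqref{step1} is zero. The negative part is treated by the reflection \eqref{reflect}.
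\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(ii) and (iii)]
Interpolating between Lemma \ref{littleo} and \eqref{phi1} with $p=1$ gives $\|(\phi,\psi)\|_p=o(t^{-\gamma_p})$ for $p>1$. Together with \eqref{profile1}, this proves the expansion in (ii). The norms $\|\Phi_\pm\|_p$ are positive multiples of $t^{-\gamma_p}$, and the two profiles separate because $\Phi_\pm\le C/|x-\lambda_\pm t|$. This gives the two-sided bound. Since $0<B'<1$, the maximum of $B(\eta)-[\eta]^+$ is $B(0)$, and (iii) follows.
\end{proof}

\section{The partially linearly degenerate case}

In this section we prove Theorem \ref{main2}. We assume \eqref{H} and \eqref{degenerate}, and work in the variables $(t,y)$ with $y=x-\bar\lambda t$. Put
\[
\theta_+=\begin{cases}1/f''(b+),&b<u_+,\\0,&b=u_+,\end{cases}\qquad
\theta_-=\begin{cases}1/f''(a-),&u_-<a,\\0,&u_-=a,\end{cases}\qquad
m_\pm(t)=\frac{\mu\theta_\pm}8\ln^2t .
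\]
With $g(u)=f(u)-\bar\lambda u$, the operator \eqref{N} becomes
\begin{equation}\label{Nmoving}
\cN[u]=\bigl(u_t+g(u)_y-\mu u_{yy}\bigr)+\bigl(u_{tt}-2\bar\lambda u_{ty}\bigr).
\end{equation}

\subsection{The corrected viscous contact wave}

We correct $U$ by a slowly decaying tail on each side that carries a rarefaction wave. Let $\ell(y)=y^{-1}\ln y$ for $y>1$ and $\ell(y)=0$ otherwise. Define
\begin{equation}\label{Theta}
\Theta(t)=G(t)*\Theta_0,\qquad\Theta_0(y)=a\one_{y<0}+b\one_{y>0}+\mu\theta_+\ell(y)-\mu\theta_-\ell(-y).
\end{equation}

\begin{lemma}[Properties of the corrected contact wave]\label{contact}
We have $\Theta_t=\mu\Theta_{yy}$. For $j\ge1$, $\|\partial_y^j\Theta\|_\infty\le Ct^{-j/2}$ and $\|\partial_y^j\Theta\|_1\le Ct^{-(j-1)/2}$. For every constant $r$,
\begin{equation}\label{identity}
2\mu t\,\Theta_y+y(\Theta-r)=G*\bigl(y(\Theta_0-r)\bigr).
\end{equation}
In particular, $\Theta_y>0$ wherever $a\le\Theta\le b$.
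\end{lemma}

\begin{proof}
The bounds hold because $\Theta_0$ has bounded variation. Identity \eqref{identity} follows from $2\mu tG_y=-yG$. If $r\in[a,b]$, then $y(\Theta_0-r)$ is nonnegative and not identically zero. Evaluating \eqref{identity} where $\Theta=r$ gives the last assertion.
\end{proof}

The second main result is the following.

\begin{theorem}[Partially linearly degenerate case]\label{main2}
Assume \eqref{H} and \eqref{degenerate}. Suppose that $u_0-u_0^R$ and $v_0-f(u_0^R)$ belong to $L^1\cap L^\infty$. Then the solution of \eqref{JX} has the following properties as $t\to\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item ($L^1$ growth).
\[
\|u-\Um\|_1=\frac\mu4\max(\theta_+,\theta_-)\ln^2t+O(\ln^{4/3}t).
\]
\item ($L^p$ profile). For $1<p\le\infty$,
\[
\Bigl\|u-\Um-\frac\mu8(\theta_+-\theta_-)(\ln t)^2\,G(t,x-\bar\lambda t)\Bigr\|_p=O(t^{-\gamma_p}\ln^{4/3}t).
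\]
Moreover, $\|v-f(u)\|_p=O(t^{-\gamma_p}\ln^{4/3}t)$ for $1\le p\le\infty$.
\item ($L^\infty$ decay). We have $\|v-f(\Um)\|_\infty=O(t^{-1/2}\ln^2t)$ and
\[
\lim_{t\to\infty}\frac{\sqrt t}{\ln^2t}\,\|u-\Um\|_\infty=\frac{\sqrt\mu\,|\theta_+-\theta_-|}{16\sqrt\pi}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The setting of \cite[Theorem 4.5]{HHWX} is $a=u_-<b=0<u_+$. There $\theta_-=0$, and we obtain \eqref{twowave}. Since $U_x=(b-a)G$, part (ii) says that the contact wave is centered at
\[
x=\bar\lambda t-\frac{\mu(\theta_+-\theta_-)}{8(b-a)}\ln^2t
\]
to leading order. If $\theta_+=\theta_-$, the displacement cancels, and for $p>1$ we obtain only the upper bound in (ii). We do not claim that the exponent $4/3$ in the remainder is optimal.
\end{remark}

\subsection{The interaction of the nonlinear waves}

We construct the right half of the approximate wave. The left half is obtained by the reflection \eqref{reflect}. If $\theta_+=0$, then $\Theta<b$ everywhere; in that case we put $X=+\infty$ and leave $\Theta$ unchanged on the right.

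Suppose now that $\theta_+>0$. After a translation in $u$, we may take $b=0$. Write $\kappa=f''(0+)$ and
\[
c=\sqrt{\frac{\mu L}{2t}},\qquad\varepsilon=L^{-1/3},\qquad\delta=\frac{\ln L}L,\qquad\rho=\frac{L^{1/3}}t .
\]
Throughout, $t\ge T$ with $T$ large. We shall repeatedly use
\begin{equation}\label{scales}
\delta=o(\varepsilon^2),\qquad\varepsilon^3c^2\asymp\frac1t,\qquad\rho=\frac1{\varepsilon t}\asymp\varepsilon^2c^2,\qquad c^3=o(1/t).
\end{equation}
The zero of the uncorrected composite wave was studied in \cite{MY,Yos,HHW}; see \cite[Lemma 4.7]{HHWX}. The zero of $\Theta$ has the same leading position. We also need its speed and the slope of $\Theta$ there.

\begin{lemma}\label{interface}
The function $\Theta(t,\cdot)$ has exactly one zero $X(t)$. It is smooth in $t$, and
\begin{gather*}
X=2ct\,(1+O(\delta)),\qquad X'=c\,(1+O(\delta)),\qquad X''=O(1/t),\\
e^{-X^2/(4\mu t)}\asymp\frac L{\sqrt t},\qquad\Theta_y(t,X)=\frac{c^2}{2\mu\kappa}(1+O(\delta)).
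\end{gather*}
\end{lemma}

\begin{proof}
Let $y=\eta\sqrt{\mu t}$ with $\sqrt L\le\eta\le2\sqrt L$. Split the integral $\Theta=\int G(t,y-z)\Theta_0(z)\,dz$ at $z=0$. On $z<0$ we have $-\Theta_0\asymp1$, so this part is negative and of size $\asymp\eta^{-1}e^{-\eta^2/4}$. For $z<y/2$ we have $G(t,y-z)\le Ct^{-1/2-1/16}$. Hence the part $z>0$ has size $\asymp\ell(y)\asymp c$.

It follows that $\Theta<0$ at $\eta=\sqrt L$ and $\Theta>0$ at $\eta=2\sqrt L$. By Lemma \ref{contact}, the zero is unique and smooth in $t$. At the zero, $e^{-\eta^2/4}\asymp L/\sqrt t$. Thus $\eta^2=2L+O(\ln L)$, which gives the formula for $X$.

Let $H=G*(y\Theta_0)$, evaluated at $X$. The half-line $z<0$ contributes $O(\sqrt t\,\eta^{-2}e^{-\eta^2/4})=O(1)$ to $H$. Since $z\Theta_0(z)$ is Lipschitz, it contributes $O(\eta^{-1}e^{-\eta^2/4})=O(c)$ to $H_y$. On $z>0$ we have $z\Theta_0=(\mu/\kappa)[\ln z]^+$, and the Gaussian has mass $1-O(t^{-1/16})$ in $[X/2,2X]$. Therefore
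\[
H=\frac{\mu L}{2\kappa}+O(\ln L),\qquad H_y=O(c).
\]
At $X$, identity \eqref{identity} with $r=0$ and its derivative give $2\mu t\Theta_y=H$ and $2\mu t\Theta_{yy}+X\Theta_y=H_y$. The first relation gives the slope. The second gives
\[
X'=-\frac{\mu\Theta_{yy}}{\Theta_y}=\frac X{2t}-\frac{\mu H_y}H=c\,(1+O(\delta)).
\]
Finally, $X''\Theta_y=-(\Theta_{tt}+2X'\Theta_{ty}+(X')^2\Theta_{yy})=O(Lt^{-2})$ by Lemma \ref{contact}. Hence $X''=O(1/t)$.
\end{proof}

Next we construct the fan. Let $\xi_+=g'(u_+)\in(0,2)$, and let $\Lambda\in C^2([0,\xi_+])$ now denote the inverse of $g'$ on $[0,u_+]$. Put
\[
h(\xi)=\frac\mu\xi\ln\frac2\xi,\qquad\xi_1=c(1+\varepsilon),\qquad X_1=\xi_1t+h(\xi_1),\qquad X_2=\xi_+t+h(\xi_+).
\]
On $(0,2)$ we have $h>0$, $h'<0$ and $h''>0$. Since $\mu\ln(2/\xi_1)=c^2t(1+O(\delta))$,
\begin{equation}\label{X1}
X_1=ct\Bigl(2+\frac{\varepsilon^2}{1+\varepsilon}+O(\delta)\Bigr),\qquad
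t+h'(\xi_1)=t\Bigl(1-\frac1{(1+\varepsilon)^2}+O(\delta)\Bigr)\asymp\varepsilon t .
\end{equation}
In particular, $\xi\mapsto\xi t+h(\xi)$ is increasing on $[\xi_1,\xi_+]$. From $\xi_1^{(j)}=O(ct^{-j})$ and $h''(\xi_1)=O(t/c)$ we obtain
\[
X_1'=\xi_1+(t+h'(\xi_1))\xi_1'=c\,(1+O(\varepsilon)),\qquad X_1''=O(c/t).
\]
By Lemma \ref{interface}, the gap $d=X_1-X$ satisfies
\begin{equation}\label{d}
d\asymp\varepsilon^2ct,\qquad cd\asymp1/\varepsilon,\qquad d'=O(\varepsilon c),\qquad d''=O(1/t).
\end{equation}

We fill the gap with the sonic Burgers traveling wave of speed $c$, plus a linear term. For $0\le z\le d$, set
\[
\sigma(t,z)=\frac{cz}{2\mu+cz},\qquad\Psi(t,z)=\frac c\kappa\sigma+\beta(t)z,
\]
where $\beta$ is determined by $\Psi(t,d)=\Lambda(\xi_1)$. Since $\Lambda(\xi_1)=c(1+\varepsilon)/\kappa+O(c^2)$ and $1-\sigma(t,d)\asymp\varepsilon$, we have
\begin{equation}\label{beta}
\beta d\asymp\varepsilon c,\qquad\beta\asymp\rho,\qquad\Psi_z=\frac{c^2}{2\mu\kappa}(1-\sigma)^2+\beta>0 .
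\end{equation}
Let $X_-\in[-\infty,0)$ be the left counterpart of $X$. To the right of $X_-$, define
\begin{equation}\label{tu2}
\tu(t,y)=\begin{cases}
\Theta(t,y),&X_-<y\le X,\\
\Psi(t,y-X),&X\le y\le X_1,\\
\Lambda(\xi),&y=\xi t+h(\xi),\quad\xi_1\le\xi\le\xi_+,\\
u_+,&y\ge X_2 .
\end{cases}
\end{equation}
Together with its left half, this is a continuous function. It is nondecreasing by Lemma \ref{contact}, \eqref{X1} and \eqref{beta}. Moreover, $\tu(T)-u_0^R\in L^1$, since on each side this difference either vanishes eventually or has a Gaussian tail.

\subsection{The $L^1$ estimate of $(\phi,\psi)$}

\begin{lemma}\label{res2}
The function $\tu$ is an approximate wave with residual $\rho=t^{-1}\ln^{1/3}t$. Consequently, under the assumptions of Theorem \ref{main2},
\begin{equation}\label{phi2}
\|(\phi,\psi)(t)\|_p\le Ct^{-\gamma_p}\ln^{4/3}t\qquad(1\le p\le\infty).
\end{equation}
\end{lemma}

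\begin{proof}
We estimate $\cN[\tu]$ on each piece and at each junction. It suffices to treat the contact region and the right half.

\emph{The contact region.} Here $a<\Theta<b$, so $g(\Theta)$ is constant. By \eqref{Nmoving}, $\cN[\tu]=\Theta_{tt}-2\bar\lambda\Theta_{ty}$. Its $L^1$ norm is $O(1/t)$ by Lemma \ref{contact}.

\emph{The fan.} In the original variables, $\tu_t+f(\tu)_x=0$. Hence
\[
\cN[\tu]=-\partial_x\bigl((1-f'(\tu)^2)\tu_x\bigr)=-\partial_x\Bigl(\frac{(1-(\bar\lambda+\xi)^2)\Lambda'(\xi)}{t+h'(\xi)}\Bigr).
\]
The numerator is a fixed $C^1$ function of $\xi$. The factor $1/(t+h')$ is positive, decreasing in $\xi$, and $O(\rho)$ by \eqref{X1}. So the $L^1$ norm is $O(\rho)$, and also $\tu_y=O(\rho)$.

\emph{The junctions.} By Lemma \ref{interface} and \eqref{beta}, the jump of $\tu_y$ at $X$ is $O(\delta c^2+\beta)=O(\rho)$. At $X_1$ and $X_2$, both one-sided slopes are $O(\rho)$. All three curves have bounded speed, so the point masses are $O(\rho)$.

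\emph{The layer.} We first bound the time derivatives at fixed $z$. The formula for $\sigma$ gives
\[
|\partial_t^j(c\sigma)|\le Cct^{-j},\qquad|\partial_t^j\partial_z^i(c\sigma)|\le Cc^{1+i}t^{-j}(1+cz)^{-1-i}\quad(i\ge1).
\]
Differentiate $\beta d=\Lambda(\xi_1)-c\sigma(t,d)/\kappa$ and use \eqref{scales} and \eqref{d}. This yields
\begin{align*}
(\beta d)'&=O\bigl(c/t+\varepsilon^2c^2|d'|\bigr)=O(c/t),\\
(\beta d)''&=O\bigl(ct^{-2}+c^2|d'|/t+c^3|d'|^2+c^2|d''|\bigr)=O(c^2/t).
\end{align*}
Therefore $\beta'd=(\beta d)'-\beta d'=O(c/t)$ and $\beta''d=(\beta d)''-2\beta'd'-\beta d''=O(c^2/t)$. Since $cd/t\asymp\rho$, we obtain
\begin{equation}\label{Psibounds}
\begin{gathered}
|\Psi_t|\le Cc/t,\qquad\int_0^d|\Psi_t|\,dz\le C\rho,\qquad\int_0^d|\Psi_{tt}|\,dz\le Cc\rho,\\
\int_0^d\Psi_z\,dz\le Cc,\qquad\int_0^d|\Psi_{tz}|\,dz\le Cc/t,\qquad\int_0^d|\Psi_{zz}|\,dz\le Cc^2 .
\end{gathered}
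\end{equation}
The second group of terms in \eqref{Nmoving} equals
\[
\Psi_{tt}-2X'\Psi_{tz}+(X')^2\Psi_{zz}-X''\Psi_z-2\bar\lambda(\Psi_{tz}-X'\Psi_{zz}).
\]
Its $L^1$ norm is $O(c\rho+c/t+c^3)=O(\rho)$. The first group equals
\[
\Psi_t+(c-X')\Psi_z+\bigl(g'(\Psi)-\kappa\Psi\bigr)\Psi_z+\partial_z\Bigl[\frac\kappa2\Bigl(\Psi-\frac c\kappa\Bigr)^2-\mu\Psi_z\Bigr].
\]
The first three terms have $L^1$ norms $O(\rho)$, $O(\delta c^2)$ and $O(c^3)$. In the last term, the contributions of order $c^2$ cancel. Indeed, by \eqref{beta} and $cz(1-\sigma)=2\mu\sigma$,
\[
\frac\kappa2\Bigl(\Psi-\frac c\kappa\Bigr)^2-\mu\Psi_z=-2\mu\beta\sigma+\frac\kappa2\beta^2z^2-\mu\beta .
\]
The total variation of this function on $[0,d]$ is $O(\beta+\beta^2d^2)=O(\rho)$. This proves the residual bound.

The gradient bounds in \eqref{appwave} follow from Lemma \ref{contact} in the contact region and from \eqref{beta} and \eqref{Psibounds} in the layer. In the fan they follow from $|\nabla\tu|\le C\tu_y\le C\rho$. Lemma \ref{error} now gives \eqref{phi2}.
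\end{proof}

\subsection{$L^p$ decay toward the composite wave}

It remains to compare $\tu$ with $\Um$. Call a function \emph{negligible} if its $L^1$ norm is $O(L\ln L)$ and its $L^\infty$ norm is $O(L/\sqrt t)$. Its $L^p$ norm is then $O(t^{-\gamma_p}L^{4/3})$.

\begin{lemma}\label{compare}
Up to a negligible function,
\begin{equation}\label{decomp}
\tu-\Um=(m_+-m_-)G\,\one_{(X_-,X)}-F_++F_- .
\end{equation}
Here $F_\pm\ge0$, $F_+$ is supported in $\{y>X\}$, $F_-$ is supported in $\{y<X_-\}$, and
\[
\|F_\pm\|_1=m_\pm+O(L\ln L),\qquad\|F_\pm\|_p\le C_pLt^{-\gamma_p}\quad(1<p\le\infty).
\]
Moreover, $L^2G$ is negligible outside $(X_-,X)$.
\end{lemma}

\begin{proof}
Again we treat the contributions of the right side, with $\theta_+>0$ and $b=0$. If $\theta_+=0$, there are none and $F_+=0$. Write $u^r_+=u^r(x/t;0,u_+)$.

On $(X_-,X)$, the right tail in \eqref{Theta} contributes $\mu\theta_+G*\ell$ to $\tu-U$. Write $\ell=\ell_1+\ell_2$, with $\ell_1=\ell\one_{y<\sqrt t}$. Since $\int\ell_1=L^2/8$ and $\int y\ell_1\le L\sqrt t$,
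\[
\|G*\ell_1-\tfrac18L^2G\|_p\le L\sqrt t\,\|G_y\|_p\le CLt^{-\gamma_p}.
\]
Also $0\le\ell_2\le CL/\sqrt t$, and
\[
\int_{-\infty}^XG*\ell_2\,dy\le\int_{\sqrt t}^{2X}\ell\,dy+\frac{CL}{\sqrt t}\int_\R|y|G\,dy=O(L\ln L).
\]
Thus $\mu\theta_+G*\ell-m_+G$ is negligible on $(X_-,X)$.

The function $u^r_+$ vanishes for $y<0$ and is $O(c)$ on $[0,X_1]$. Likewise $\tu=O(c)$ on $[X,X_1]$. Since $cX_1=O(L)$, these contributions are negligible. On $\{y>X\}$, both $U$ and $L^2G$ are negligible, because $e^{-X^2/(4\mu t)}\asymp L/\sqrt t$. This proves \eqref{decomp} with $F_+=(u^r_+-\tu)\one_{y>X_1}$.

The function $F_+$ vanishes for $y\ge X_2$. At $y=\xi t+h(\xi)$ we have
\[
0\le F_+=\Lambda\bigl(\min(\xi+h(\xi)/t,\xi_+)\bigr)-\Lambda(\xi)\le\frac{CL}{t\xi}.
\]
Since $dy\le t\,d\xi$ and $\xi\ge t^{-1/2}$, this gives the $L^p$ bound for $p>1$. For $p=1$, we compute the area by horizontal slices:
\begin{align*}
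\|F_+\|_1&=\int_{\xi_1}^{\xi_+}\Lambda'(\xi)\bigl(h(\xi)-[X_1-\xi t]^+\bigr)d\xi\\
&=\frac\mu{2\kappa}\ln^2\frac2{\xi_1}+O(L)=m_++O(L\ln L).
\end{align*}
Here we used $\Lambda'=1/\kappa+O(\xi)$ and $X_1^2/t=O(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The three terms on the right of \eqref{decomp} have disjoint supports. Hence
\[
\|\tu-\Um\|_1=|m_+-m_-|+m_++m_-+O(L\ln L)=2\max(m_+,m_-)+O(L\ln L).
\]
Together with \eqref{phi2}, this proves (i). For $p>1$, Lemma \ref{compare} gives
\[
\|\tu-\Um-(m_+-m_-)G\|_p=O(t^{-\gamma_p}L^{4/3}).
\]
So (ii) follows from \eqref{phi2} and $|v-f(u)|\le|\phi|+|\psi|$. Finally, (iii) follows from (ii) with $p=\infty$, since $\|G(t)\|_\infty=(4\pi\mu t)^{-1/2}$ and $f$ is Lipschitz.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.

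\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci. Torino} (3) 3 (1957), 25--43.

\bibitem{EZ} M. Escobedo and E. Zuazua, Large time behavior for convection-diffusion equations in $\R^N$, \emph{J. Funct. Anal.} 100 (1991), 119--161.

\bibitem{Har} E. Harabetian, Rarefactions and large time behavior for parabolic equations and monotone schemes, \emph{Comm. Math. Phys.} 114 (1988), 527--536.

\bibitem{HN} Y. Hattori and K. Nishihara, A note on the stability of the rarefaction wave of the Burgers equation, \emph{Japan J. Indust. Appl. Math.} 8 (1991), 85--96.

\bibitem{HHLX} M. He, F. Huang, L. Liu and L. Xu, Asymptotic stability and $L^p$ time-decay rates of rarefaction waves for systems of viscous conservation laws, arXiv:2611.03732.

\bibitem{HHW} He, Huang and Wang, MR4983541; cited as reported in \cite{HHWX}.

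\bibitem{HHWX} M. He, F. Huang, T. Wang and L. Xu, Decay rate toward the rarefaction wave and the viscous contact wave for Jin--Xin relaxation model, arXiv:2611.00969.

\bibitem{HS} G. M. Henkin and A. A. Shananin, Asymptotic behavior of solutions of the Cauchy problem for Burgers type equations, \emph{J. Math. Pures Appl.} 83 (2004), 1457--1500.

\bibitem{IO} A. M. Il'in and O. A. Oleinik, Asymptotic behavior of solutions of the Cauchy problem for some quasi-linear equations for large values of the time, \emph{Mat. Sb.} 51(93) (1960), 191--216.

\bibitem{JX} S. Jin and Z. Xin, The relaxation schemes for systems of conservation laws in arbitrary space dimensions, \emph{Comm. Pure Appl. Math.} 48 (1995), 235--276.

\bibitem{KNN} S. Kawashima, S. Nishibata and M. Nishikawa, $L^p$ energy method for multi-dimensional viscous conservation laws and application to the stability of planar waves, \emph{J. Hyperbolic Differ. Equ.} 1 (2004), 581--603.

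\bibitem{HL} H. Liu, The $L^p$ stability of relaxation rarefaction profiles, \emph{J. Differential Equations} 171 (2001), 397--411.

\bibitem{LN} H. Liu and R. Natalini, Long-time diffusive behavior of solutions to a hyperbolic relaxation system, \emph{Asymptot. Anal.} 25 (2001), 21--38.

\bibitem{TPL} T.-P. Liu, Hyperbolic conservation laws with relaxation, \emph{Comm. Math. Phys.} 108 (1987), 153--175.

\bibitem{MY} A. Matsumura and N. Yoshida, Asymptotic behavior of solutions to the Cauchy problem for the scalar viscous conservation law with partially linearly degenerate flux, \emph{SIAM J. Math. Anal.} 44 (2012), 2526--2544.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Nat} R. Natalini, Convergence to equilibrium for the relaxation approximations of conservation laws, \emph{Comm. Pure Appl. Math.} 49 (1996), 795--823.

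\bibitem{UK} Y. Ueda and S. Kawashima, Large time behavior of solutions to a semilinear hyperbolic system with relaxation, \emph{J. Hyperbolic Differ. Equ.} 4 (2007), 147--179.

\bibitem{Wang} W.-C. Wang, On $L^1$ convergence rate of viscous and numerical approximate solutions of genuinely nonlinear scalar conservation laws, \emph{SIAM J. Math. Anal.} 30 (1998), 38--52.

\bibitem{Yos} N. Yoshida, Decay properties of solutions toward a multiwave pattern for the scalar viscous conservation law with partially linearly degenerate flux, \emph{Nonlinear Anal.} 96 (2014), 189--210.

\bibitem{Zhao} H. Zhao, Nonlinear stability of strong planar rarefaction waves for the relaxation approximation of conservation laws in several space dimensions, \emph{J. Differential Equations} 163 (2000), 198--222.

\end{thebibliography}

\end{document}
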